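\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introconj}[introthm]{Conjecture}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\V}{\overline V}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cyc}{\varepsilon_{\rm cyc}}
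\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lr}{lr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title[Iwasawa invariants and residual monodromy]{Anticyclotomic Iwasawa invariants in Hida families\\ and residual monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the definite anticyclotomic Iwasawa invariants vary among the $p$-ordinary newforms with a given irreducible mod $p$ Galois representation, removing the minimality, weight and non-anomalous hypotheses from a theorem of Castella--Kim--Longo. The $\mu$-invariants vanish, and the algebraic and analytic $\lambda$-invariants obey the same formula. This formula contains a new global term, which depends on the reductions modulo $p$ of the monodromy lines at the inert primes. For surjective non-anomalous residual representations and $p\geqslant7$, we find exactly the levels for which this term is absent, and we show that the $\lambda$-invariants need not be constant on a branch of the Hida family.
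\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Emerton--Pollack--Weston \cite{EPW} proved that, when the $\mu$-invariants vanish, the cyclotomic $\lambda$-invariants of the newforms in a Hida family are constant on every branch, and change from one branch to another by explicit local terms. Castella--Kim--Longo \cite{CKL} established the same behaviour in the definite anticyclotomic setting, for newforms whose level is minimal at the inert primes. In this paper we determine the variation without the minimality restriction. A global term appears, and because of it the $\lambda$-invariants can jump inside a single branch.

Fix a prime $p\geqslant5$ and an imaginary quadratic field $K\not\subset\Q(\mu_p)$ of discriminant $-D_K$. The prime $p$ may be split, inert or ramified in $K$. Let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension, with Galois group $\Gamma$. Let
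\[
\bar\rho:G_\Q\longrightarrow\GL(\V)\simeq\GL_2(\F)
\]
be an absolutely irreducible representation over a finite field of characteristic $p$, and let $\V^+\subset\V$ be a $G_{\Q_p}$-stable line, with quotient $\V^-$.

Let $f$ be a newform of even weight $k\geqslant2$ and trivial nebentypus which has a $p$-ordinary twist by a character of $p$-power conductor. Let $V_f$ be its self-dual $p$-adic Galois representation, $T_f\subset V_f$ a stable lattice over a coefficient ring $\cO$, and $A_f=V_f/T_f$. There is a $G_{\Q_p}$-stable line $V_f^+$ on which an open subgroup of inertia acts by $\cyc^{k/2}$; it defines submodules $T_f^+,A_f^+$ and quotients $V_f^-,T_f^-,A_f^-$. We write $\cH(\bar\rho)$ for the set of such $f$ whose tame level $N_f$ is prime to $D_K$ and for which $(T_f,T_f^+)$ reduces to $(\V,\V^+)$. These are the self-dual twists of the arithmetic members of a Hida family. We assume throughout that $\cH(\bar\rho)\neq\emptyset$.

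Call a square-free integer \emph{definite} if it has an odd number of prime factors, and \emph{indefinite} otherwise. Factor $N_f=N_f^+N_f^-$ into its split and inert parts, and put
\[
\cH^D(\bar\rho)=\{f\in\cH(\bar\rho):N_f^-=D\},\qquad
\cH^{\rm def}(\bar\rho)=\bigcup_{D\text{ definite}}\cH^D(\bar\rho).
\]
Every $f\in\cH^{\rm def}(\bar\rho)$ has a $p$-adic $L$-function $L_p(f/K)\in\Lambda=\cO[[\Gamma]]$, see \cite{BD,CH,CKL} and \S\ref{sec:an}, and a minimal Selmer group
\[
\Sel(K_\infty,f)=\ker\Big\{H^1(K_\infty,A_f)\to\prod_{w\nmid p}H^1(K_{\infty,w},A_f)\times\prod_{w\mid p}H^1(K_{\infty,w},A_f^-)\Big\}.
\]
Let $e_p(f)$ be the number of places $w\mid p$ such that $G_{K_{\infty,w}}$ acts trivially on $V_f^-$. This is the correction for trivial zeros, and it vanishes under the non-anomalous hypothesis of \cite{CKL}. The anticyclotomic main conjecture reads as follows.

\begin{introconj}\label{conj}
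If $e_p(f)=0$, then $\Sel(K_\infty,f)^\vee$ is $\Lambda$-torsion, with characteristic ideal $(L_p(f/K))$.
\end{introconj}

Let $\mu^{\rm an}(f)$ and $\lambda^{\rm an}(f)$ be the Iwasawa invariants of $L_p(f/K)$. Let $\mu^{\rm alg}(f)$ and $\lambda^{\rm alg}(f)-e_p(f)$ be those of $\Sel(K_\infty,f)^\vee$. For a split prime $\ell\neq p$, let $\gamma_\ell\in\Gamma$ be the Frobenius of a prime above $\ell$, and put
\[
P_\ell(f,X)=\det(1-\Fr_\ell X\mid(V_f)_{I_\ell}),\qquad
e_\ell(f)=\lambda\big(P_\ell(f,\ell^{-1}\gamma_\ell)P_\ell(f,\ell^{-1}\gamma_\ell^{-1})\big).
\]
This is the invariant that \cite{CKL} attaches to the branch through $f$. Let $N_0$ be the product of the inert primes $\ell\neq p$ at which $\bar\rho$ ramifies. The main theorem of \cite{CKL} states that $\mu^*=0$ on $\cH^{N_0}(\bar\rho)$ for $*\in\{{\rm alg},{\rm an}\}$, and that on this set
\begin{equation}\label{eq:local}
\lambda^*(f_1)-\lambda^*(f_2)=\sum_{\ell\mid N_{f_1}^+N_{f_2}^+}\big(e_\ell(f_2)-e_\ell(f_1)\big).
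\end{equation}
It assumes that $N_0$ is definite, that $p\nmid D_K$, and that $\bar\rho$ is non-anomalous and arises from an ordinary form of weight two and trivial nebentypus.

To go beyond $\cH^{N_0}(\bar\rho)$ we need a finer invariant of $f$ than its level. Let $D$ be a square-free product of inert primes $\ell\ne p$, with $N_0\mid D$. A \emph{flag of level $D$} is a collection $\cF=(L_\ell)_{\ell\mid D}$ of $G_{\Q_\ell}$-stable lines $L_\ell\subset\V$ such that $G_{K_\ell}$ acts trivially on $\V/L_\ell$; we allow $\F$ to be enlarged. A form $f\in\cH^{\rm def}(\bar\rho)$ has a flag $\cF(f)$ of level $N_f^-$, in which $L_\ell$ is the reduction of the monodromy line $T_f^{I_\ell}$.

Call an inert prime $\ell\neq p$ \emph{degenerate} if $G_{K_\ell}$ acts trivially on $\V$. At a non-degenerate prime there is at most one possible line. A degenerate prime is of one of two kinds. Either $\ell\equiv-1\pmod p$, and there are two possible lines. Or $\ell\equiv1\pmod p$ and $\bar\rho(\Fr_\ell)=\pm1$, and every line is possible; we then call $\ell$ \emph{scalar}.

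A flag cuts out a Selmer group in $H^1(K_\infty,\V)$, whose dimension we denote by $s(\cF)$; see Definition~\ref{def:sel}. In the next statement it is formed with no local condition at the primes dividing $N_{f_1}^+N_{f_2}^+$.

\begin{introthm}\label{thmA}
Let $*\in\{{\rm alg},{\rm an}\}$.
\begin{enumerate}
\item For every $f\in\cH^{\rm def}(\bar\rho)$, the group $\Sel(K_\infty,f)$ is $\Lambda$-cotorsion, $s(\cF(f))$ is finite, and $\mu^*(f)=0$.
\item For all $f_1,f_2\in\cH^{\rm def}(\bar\rho)$ we have
\[
\lambda^*(f_1)-\lambda^*(f_2)=\sum_{\ell\mid N_{f_1}^+N_{f_2}^+}\big(e_\ell(f_2)-e_\ell(f_1)\big)+s(\cF(f_1))-s(\cF(f_2)).
\]
\end{enumerate}
\end{introthm}

There is no hypothesis on $\bar\rho$ beyond irreducibility, and $N_{f_1}^-$ may differ from $N_{f_2}^-$.

\begin{introcor}\label{corA}\hfill
\begin{enumerate}
\item Formula \eqref{eq:local} holds whenever $\cF(f_1)=\cF(f_2)$. In particular, it holds on $\cH^D(\bar\rho)$ if $D$ is definite and has no degenerate prime factor.
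\item The difference $\lambda^{\rm an}-\lambda^{\rm alg}$ is constant on $\cH^{\rm def}(\bar\rho)$. If Conjecture~\ref{conj} holds for one form with $e_p=0$, then for every other such form it follows from either divisibility in $\Lambda[1/p]$.
\end{enumerate}
\end{introcor}

One might hope that \eqref{eq:local} holds on every $\cH^D(\bar\rho)$. This is false, and the condition in Corollary~\ref{corA} is the exact one.

\begin{introthm}\label{thmB}
Suppose that $p\geqslant7$, that $\F=\F_p$ and $\bar\rho$ is surjective, and that the character of $G_{\Q_p}$ on $\V^-$ has nontrivial square. Let $D$ be a definite integer which is the level of a flag, and let $*\in\{{\rm alg},{\rm an}\}$.
\begin{enumerate}
\item Formula \eqref{eq:local} holds on $\cH^D(\bar\rho)$ if and only if $D$ has no degenerate prime factor.
\item If exactly one prime factor of $D$ is scalar, there are two forms in $\cH^D(\bar\rho)$ which lie on the same branch and have different invariants $\lambda^*$.
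\end{enumerate}
\end{introthm}

For example, part (2) applies to $\V=E[7]$ with $E=X_0(11)$, to $K=\Q(\sqrt{-19})$, and to any prime $D$ which is inert in $K$ and splits completely in $\Q(E[7])$. We do not know whether (2) persists when $D$ has several scalar prime factors.

Earlier results on the variation of these invariants, in \cite[Thm.~7.1]{PW}, \cite{Kim} and \cite{CKL}, assume at least the hypothesis (CR) of Pollack--Weston: $\bar\rho$ ramifies at every $\ell\mid N^-$ with $\ell\equiv\pm1\pmod p$. This excludes degenerate primes. The recent proof of the main conjecture in weights $4\leqslant k<p-1$ by Longo--Pati--Vigni \cite{LPV} also assumes it. In weight two, one divisibility is known without (CR) by Sweeting \cite{Sw}, and at potentially ordinary primes by Lei--Neamti \cite{LN}. We prove no new divisibility, and we use no case of a main conjecture.

We now describe the method. The argument of \cite{CKL} rests on mod $p$ multiplicity one for definite quaternion algebras. This fails at scalar primes, as Ribet \cite{Ri2} discovered; the failure was analysed by Helm \cite{He} and Manning \cite{Ma}. Our substitute is Theorem~\ref{thm:chain}, which shows that the reduction of a quaternionic eigenform is determined by its flag, and that the reductions of any two eigenforms are joined by a chain of level raisings. Along the chain, the two reciprocity laws of Bertolini--Darmon \cite{BD} compare the analytic and algebraic invariants, in the manner of Howard's rigidity theorem \cite{Ho}. We prove these laws in the form that we need, since the second one must be applied at scalar primes. Passing between quaternion algebras through character groups is the technique of \cite{Ri2,He}, and it was combined with congruences modulo high powers of $p$ in \cite{Sw}. The vanishing of $\mu^{\rm an}$ follows Vatsal \cite{Va}. Theorem~\ref{thmB} uses Ramakrishna's lifting method \cite{Ra}.

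Section~\ref{sec:hida} sets up the quaternionic eigenspaces and the maps between them, and Section~\ref{sec:heegner} treats Heegner points. Sections~\ref{sec:L} and \ref{sec:Selmer} are devoted to the analytic and the algebraic invariants. Theorem~\ref{thmA} and Corollary~\ref{corA} are proved in Section~\ref{sec:app}, and Theorem~\ref{thmB} in Section~\ref{sec:deg}.

\section{Hida theory}\label{sec:hida}

\subsection{Residual representations}

We take $\cO$ large enough for the finitely many forms under consideration, with uniformizer $\varpi$ and residue field $\F$. Write $\Omega=\F[[\Gamma]]=\F[[\xi]]$, where $1+\xi$ generates $\Gamma$. Let $\ord$ be the valuation of $\Omega$, and $\iota$ the involution which inverts $\Gamma$. Frobenius elements and reciprocity maps are arithmetic. We fix an integer $M$, divisible only by split primes other than $p$, such that $N_f^+\prod_{v\mid M}v^2$ divides $M$ for each form $f$ under consideration.

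\begin{lemma}\label{lem:irr}
We have $\bar\rho(G_K)=\bar\rho(G_\Q)$, the restriction of $\bar\rho$ to $G_{K_\infty}$ is absolutely irreducible, and $\V^+\not\simeq\V^-$.
\end{lemma}

\begin{proof}
Some prime other than $p$ ramifies in $K$, and $\bar\rho$ is unramified there. This gives the first claim. The second follows by Clifford theory, since $\Gamma$ is pro-$p$ and $p$ is odd. For the third, $\det\bar\rho$ is the mod $p$ cyclotomic character, which is not the square of a mod $p$ character of $G_{\Q_p}$.
\end{proof}

\subsection{Quaternionic eigenspaces}

Let $D,m$ be coprime square-free integers prime to $pM$. Let $B_D$ be the quaternion algebra of discriminant $D$, put $G_D=B_D^\times/\Q^\times$, and identify $G_D(\Q_v)$ with ${\rm PGL}_2(\Q_v)$ for $v\nmid D$. Consider the level subgroup given by the units of the maximal order at $\ell\mid D$, by $\Gamma_0(Mm)$ at $v\nmid pD$, and at $p$ by the matrices $\smallmat abcd\in\GL_2(\Z_p)$ with $c\equiv0$ and $a\equiv d\pmod{p^r}$. It defines a finite set $X_{D,m}$ if $D$ is definite, and a complete curve $X_{D,m}$ over $\Q$ if $D$ is indefinite.

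We have the Hecke operators $T_v$ and $U_v$, and the operators $U_{p,a}=\sum_{b\in\Z_p/a\Z_p}\smallmat ab01$ for $0\neq a\in\Z_p$. We also have involutions $w_\ell$, given by a uniformizer of the maximal order if $\ell\mid D$ and by $\smallmat01\ell0$ if $\ell\mid m$. If $\pi:X_{D,m\ell}\to X_{D,m}$ is the projection, then
\begin{equation}\label{eq:trace}
\pi^*\pi_*=1+U_\ell w_\ell,\qquad\pi_*\pi^*=\ell+1,\qquad\pi_*w_\ell\pi^*=T_\ell.
\end{equation}

Let $f\in\cH(\bar\rho)$ and $n\geqslant1$. Put $R=\cO/\varpi^n$ and $T=T_f/\varpi^n$, and identify $T(-1)$ with $T^\vee={\rm Hom}(T,R)$ by the alternating pairing. Let $\alpha:\Q_p^\times\to R^\times$ be the character corresponding to $T_f^-/\varpi^n$. We take $r$ sufficiently large in terms of $f$ and $n$. For $n=1$, both $T=\V$ and $\alpha$ are independent of $f$.

\begin{definition}\label{def:S}
Suppose that $T$ is unramified outside $pMDm$, and let signs $\eta_\ell=\pm1$ be given for $\ell\mid Dm$. Let $\cS_{D,m}(T)$ be the submodule of $H^0(X_{D,m},R)$ if $D$ is definite, or of the absolute \'etale cohomology $H^1(X_{D,m},T)$ if $D$ is indefinite, on which:
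\begin{enumerate}
\item[(a)] $T_v={\rm tr}(\Fr_v\mid T)$ for $v\nmid pMDm$, and $U_{p,a}=\alpha(a)$ for all $a$;
\item[(b)] $U_v=0$ for $v\mid M$;
\item[(c)] $w_\ell=\eta_\ell$ for $\ell\mid D$, and $U_\ell=-w_\ell=\eta_\ell$ for $\ell\mid m$.
\end{enumerate}
\end{definition}

We also regard $\eta_\ell$ as an unramified character of $G_{\Q_\ell}$. Whenever a line $L_\ell$ of a flag is given, $\eta_\ell$ is understood to be the character on $\V/L_\ell$, and $u_\ell\in\V^\vee$ denotes a functional with kernel $L_\ell$.

Call a Hecke module \emph{Eisenstein} if it is killed by $T_v-v-1$ for all primes $v$ congruent to $1$ modulo some integer. The functions on the geometric components or the cusps of a curve form such a module, and so do the functions on $G_D(\A_{\rm f})$ which factor through the reduced norm. From now on we localize all Hecke modules at the maximal ideal of the algebra of the $T_v$ attached to $\bar\rho$. As $\bar\rho$ is absolutely irreducible, this kills Eisenstein modules.

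Let $X=X_{D,m}$ be a curve. By Hochschild--Serre, $H^1(X_F,T)=H^1(X_{\overline F},T)^{G_F}$ for every field $F\supseteq\Q$. Likewise, $H^1$ at a given level is the module of invariants in $H^1$ at any normal sublevel. By the Eichler--Shimura relation, $R[G_\Q]$ acts on the eigenspace (a) of $H^1(X_{\overline\Q},R)$ through its quotient by the Cayley--Hamilton relations of $T^\vee$. This quotient is ${\rm End}(T^\vee)$, by \cite{BLR} and Nakayama's lemma. Hence $\psi\otimes u\mapsto u_*\psi$ is an isomorphism
\begin{equation}\label{eq:BLR}
\cS_{D,m}(T)\otimes T^\vee\simeq\{x\in H^1(X_{\overline\Q},R):x\text{ satisfies (a), (b), (c)}\}.
\end{equation}

For every $D$ there is a reduction map $\cS_{D,m}(T)\to\cS_{D,m}(\V)$, written $\phi\mapsto\bar\phi$. The map $\cS_{D,m}(\V)\to\cS_{D,m}(T)$ induced by $\varpi^{n-1}$ is injective, so
\begin{equation}\label{eq:red}
\varpi^{n-1}\phi=0\quad\Longrightarrow\quad\bar\phi=0.
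\end{equation}
If $\ell\nmid pMDm$ and ${\rm tr}(\Fr_\ell\mid T)=\eta_\ell(\ell+1)$, then by \eqref{eq:trace} we have a map
\[
\st_\ell:\cS_{D,m}(T)\longrightarrow\cS_{D,m\ell}(T),\qquad\st_\ell\psi=\pi^*\psi-\eta_\ell w_\ell\pi^*\psi.
\]

\subsection{Changing the quaternion algebra}\label{sec:change}

We say that a prime $q\nmid pM$ is \emph{auxiliary} for $T$ if $q$ is inert in $K$, $T$ is unramified at $q$, and $\Fr_q$ acts on $T$ as a conjugate of $\diag(1,-1)$. Then $q=-1$ in $R$. Almost all primes whose Frobenius acts on $K$ and on $T$ as a complex conjugation are auxiliary.

\begin{proposition}\label{prop:d}
Let $\ell\nmid pMDm$, and suppose that $T$ is unramified outside $pMDm\ell$. There is a map
\[
d_\ell:\cS_{D\ell,m}(T)\longrightarrow\cS_{D,m\ell}(T)\otimes T^\vee
\]
which commutes with reduction and with $\st_v$ for $v\neq\ell$, and whose image is fixed by $I_\ell$ acting on $T^\vee$. If $u:T\to R(\eta_\ell)$ is a $G_{\Q_\ell}$-equivariant surjection, the following hold.
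\begin{enumerate}
\item Let $D$ be indefinite. Then $d_\ell$ is injective. If $T$ is unramified at $\ell$, its image contains $\st_\ell(\cS_{D,m}(T))\otimes u$. If $T=\V$ is ramified at $\ell$, its image contains $\cS_{D,m\ell}(T)\otimes u$.
\item Let $D$ be definite and $\ell$ auxiliary. Then $d_\ell$ is an isomorphism onto $\cS_{D,m\ell}(T)\otimes u$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the integral models of \cite{DR,Bu,BC}; see also \cite[\S1]{Ne}. Their descriptions, recalled below, are equivariant for the adelic action away from $\ell$. They require a neat level. Here and in Section~\ref{sec:heegner} we obtain one by adding full level at a large prime $v_0\not\equiv\pm1\pmod p$, and then we take invariants under ${\rm PGL}_2(\F_{v_0})$, whose order is prime to $p$.

\emph{Indefinite $D$.} The curve $X_{D,m}$ has good reduction $Y$ at $\ell$. Its supersingular points are rational over $\F_{\ell^2}$ and form the set $X_{D\ell,m}$, on which the Frobenius morphism $F$ acts as $w_\ell$. The special fibre of $X_{D,m\ell}$ is a union of two copies $i(Y)$ and $w_\ell i(Y)$ of $Y$, with $\pi i={\rm id}$ and $\pi w_\ell i=F$. They cross transversally at the points $i(x)=w_\ell i(Fx)$ with $x$ supersingular. The functions on the vertices of the dual graph form an Eisenstein module, so the cohomology of the graph gives an injection
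\[
H^0(X_{D\ell,m},R)\hookrightarrow H^1(X_{D,m\ell,\overline\Q},R).
\]
Its image, the toric part, is fixed by $I_\ell$ and killed by $\pi_*$. The injection carries $w_\ell$ to $-w_\ell$, because $w_\ell$ exchanges the two copies of $Y$. By \eqref{eq:trace} and \eqref{eq:BLR} it defines an injective map $d_\ell$.

By the Picard--Lefschetz formula, the toric part contains the image of $\tau-1$ for all $\tau\in I_\ell$. If $\V$ is ramified at $\ell$, then $(\tau-1)\V^\vee=\F u$ for some $\tau$. This proves the last claim of (1).

Now let $T$ be unramified at $\ell$, and let $\psi\in\cS_{D,m}(T)$. The groups $H^1(X_{D,m,\Q_\ell},T)$ and $H^1(Y,T)$ both equal $H^1(Y_{\overline\F_\ell},T)^{\Fr_\ell}$. So $\psi$ extends to the smooth model, and $u_*\psi$ gives an $R(\eta_\ell)$-torsor $C$ on $Y$. For $x$ supersingular put
\begin{equation}\label{eq:raise}
\psi'(x)=[x^*C]\in H^1(\F_{\ell^2},R)=R.
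\end{equation}
The map $\psi\mapsto\psi'$ is Hecke equivariant. Over $\overline\F_\ell$, the Frobenius correspondence is an isomorphism $\Phi:F^*C\to C$ satisfying $\Phi(y+a)=\Phi(y)+\eta_\ell a$, and $\Phi_x\Phi_{Fx}$ is translation by $\pm\psi'(x)$ on the fibre $C_x$, with a sign independent of $x$.

The class $u_*\st_\ell\psi$ is represented on the special fibre of $X_{D,m\ell}$ by the torsor of $\eta_\ell$-linear isomorphisms $(\pi w_\ell)^*C\to\pi^*C$. This torsor is trivialized by $\Phi$ on $i(Y)$ and by $\Phi^{-1}$ on $w_\ell i(Y)$. At the node $i(x)$ the two trivializations differ by $\Phi_x\Phi_{Fx}$. So the class is toric, and
\begin{equation}\label{eq:draise}
d_\ell\psi'=\pm\st_\ell\psi\otimes u.
\end{equation}

\emph{Definite $D$.} By \v Cerednik--Drinfeld, $X=X_{D\ell,m}$ has a regular semistable model over $\Z_{\ell^2}$. Its special fibre has rational components, and all components and nodes are defined over $\F_{\ell^2}$. The dual graph $\mathbf G$ has edge set $X_{D,m\ell}$, and its vertex set consists of two copies of $X_{D,m}$. The edge $x$ runs from $\pi(x)$ in the first copy to $\pi(w_\ell x)$ in the second. Both $\Fr_\ell$ and the involution $w_\ell$ of $X$ exchange the two copies and send the edge $x$ to the reverse of $w_\ell x$. There is a $G_{\Q_\ell}$-equivariant exact sequence
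\begin{equation}\label{eq:CD}
0\longrightarrow H^1(\mathbf G,R)\longrightarrow H^1(X_{\overline\Q},R)\xrightarrow{\ \res\ }H_1(\mathbf G,R)(-1)\longrightarrow0,
\end{equation}
where $H_1(\mathbf G,R)$ consists of the functions on $X_{D,m\ell}$ killed by $\pi_*$ and $\pi_*w_\ell$. By \eqref{eq:trace}, conditions (a)--(c) for $X$ cut out $\cS_{D,m\ell}(T)$ in $H_1(\mathbf G,R)$. We define $d_\ell$ by tensoring $\res$ with $T$. Since $T(-1)\simeq T^\vee$ carries $\ker u$ onto $Ru$, we have
\begin{equation}\label{eq:resu}
d_\ell\phi\in\cS_{D,m\ell}(T)\otimes u\quad\Longleftrightarrow\quad\res(u_*\phi)=0.
\end{equation}

Let $\ell$ be auxiliary, and take the part of \eqref{eq:CD} where $w_\ell=\eta_\ell$. A Frobenius element acts on the first term by $\eta_\ell$ and on the third by $-\eta_\ell$. So $\res$ kills its $\eta_\ell$-eigenspace in the middle term, and maps the other eigenspace isomorphically onto the third term. Together with \eqref{eq:BLR}, this proves (2).
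\end{proof}

Suppose that $T$ is unramified at $\ell$, that $u$ is given, and that either $D$ is indefinite or $\ell$ is auxiliary. The proposition then defines a \emph{level raising map}
\[
\lr_\ell:\cS_{D,m}(T)\longrightarrow\cS_{D\ell,m}(T),\qquad d_\ell(\lr_\ell\psi)=\st_\ell\psi\otimes u,
\]
which commutes with reduction. The flag of $f$ enters through the next lemma.

\begin{lemma}\label{lem:lift}
Let $f\in\cH^{\rm def}(\bar\rho)$, and take $n$ so large that $T=T_f/\varpi^n$ is ramified at every prime dividing $N_f^-$. Suppose that $\ell\mid N_f^-$ and $\ker u_\ell$ is the line of $\cF(f)$, or that $\ell$ is auxiliary for $T$ and $D$ is definite. Then for every $\phi\in\cS_{D\ell,m}(T)$ there is $\psi\in\cS_{D,m\ell}(T)$ with $d_\ell\bar\phi=\bar\psi\otimes u_\ell$.
\end{lemma}

\begin{proof}
The second case is Proposition~\ref{prop:d}(2). In the first, choose a basis $u,u'$ of $T^\vee$ such that $u$ lifts $u_\ell$ and kills the monodromy line. Write $d_\ell\phi=\psi\otimes u+\psi'\otimes u'$. Some $\tau\in I_\ell$ satisfies $\tau u=u$ and $\tau u'=u'+bu$ with $b\neq0$. As $\tau$ fixes $d_\ell\phi$, we get $b\psi'=0$. So $\bar\psi'=0$ by \eqref{eq:red}.
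\end{proof}

\subsection{Multiplicity one for modular curves}

\begin{lemma}\label{lem:ihara}
Suppose that $\cH^{\rm def}(\bar\rho)\neq\emptyset$.
\begin{enumerate}
\item We have $\cS_{1,N_0}(\V)\neq0$, and $\dim\cS_{1,m}(\V)\leqslant1$ for all $m$.
\item The map $\st_\ell$ is injective on $\cS_{D,m}(\V)$ if $D=1$, if $D$ is definite, or if $D$ is divisible by an auxiliary prime.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be the mod $p$ id\`ele class character, unramified outside $p$, which equals $\alpha^{-1}$ on $\Z_p^\times$. For $D=1$, multiplication by $\chi\circ\det$ identifies the eigenspace in \eqref{eq:BLR} with a subspace of an ordinary eigenspace for the full Hecke algebra in $H^1(X_1(Mmp^r)_{\overline\Q},\F)$. The residual representation is irreducible and $p$-distinguished by Lemma~\ref{lem:irr}. Such an eigenspace has dimension at most two (\cite[Thm.~2.1]{Wi}, \cite[Prop.~3.1.1]{EPW}).

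By level lowering, in the form of \cite[Thm.~2.4.1, Prop.~2.4.2]{EPW}, the eigenvalues in (a) and (b) occur at tame level $MN_0$. Such a class has trivial tame character, so it comes from $X_{1,N_0}$. At $\ell\mid N_0$ its two traces vanish, because $\V$ is ramified. Thus $U_\ell=-w_\ell$, and the eigenvalue is $\eta_\ell$ by local-global compatibility. This proves (1).

For $D=1$, part (2) is Ihara's lemma \cite[Thm.~4.1]{Ri1}. If $D$ is definite and $\st_\ell\psi=0$, then $\psi$ is invariant under two adjacent maximal compact subgroups at $\ell$, hence under ${\rm SL}_2(\Q_\ell)$. By strong approximation it factors through the reduced norm, so it vanishes. If $D$ is indefinite and divisible by an auxiliary prime $q$, the injection $d_q$ reduces us to the definite case.
\end{proof}

\section{Heegner points}\label{sec:heegner}

In this section $D$ is a product of inert primes and $m=1$.

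\subsection{Compatible systems of Heegner points}

Fix embeddings $\Psi_v:\cO_K\otimes\Z_v\to{\rm M}_2(\Z_v)$ for all $v$, diagonal at the split primes $v\neq p$, and with $\Psi_p(\sqrt{-D_K})=\smallmat01{-D_K}0$. A \emph{CM datum} is a pair consisting of $\Psi:K\to B_D$ and $\varsigma\in G_D(\A_{\rm f})$ with $\varsigma_v^{-1}\Psi\varsigma_v=\Psi_v$ for $v\nmid D$. It is unique up to $G_D(\Q)$, the action of $\widehat K^\times$, and the components at $\ell\mid D$.

For $j\geqslant r$, let $P_j\in X_{D,1}$ be the class of $\varsigma\diag(p^j,1)_p$, taken together with a fixed point of $\Psi(K^\times)$ in $\mathbf C\smallsetminus\mathbf R$ if $D$ is indefinite. The group $\widehat K^\times$ acts on $P_j$ through $\cG_j=\Gal(H_{p^j}/K)$, where $H_{p^j}$ is the ring class field; on curves this is the Galois action. The kernel of $\cG_{j+1}\to\cG_j$ is represented by the elements $1+p^jy\sqrt{-D_K}$ with $y\bmod p$, and
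\[
\diag(p^{-j},1)\,\Psi_p(1+p^jy\sqrt{-D_K})\,\diag(p^j,1)\equiv\smallmat1y01\pmod{p^{2j}}.
\]
So the trace of $P_{j+1}$ is $U_{p,p}P_j$. We may therefore define
\[
\theta(\psi)=\lim_j\alpha(p)^{-j}\sum_{\sigma\in\cG_j}\psi(P_j^\sigma)\sigma^{-1}\in R[[\Gamma]]
\]
when $D$ is definite and $U_{p,p}\psi=\alpha(p)\psi$. If $\psi$ is an eigenvector for the $w_\ell$, another CM datum changes $\theta(\psi)$ by a unit. When $D$ is indefinite and $\psi\in\cS_{D,1}(\V)$, we put
\[
\kappa(\psi)=\big(\alpha(p)^{-j}{\rm Cor}_{H_{p^j}/K_i}P_j^*\psi\big)_i\in\varprojlim_iH^1(K_i,\V)=H^1(K,\V\otimes\Omega),
\]
where the $K_i$ are the layers of $K_\infty$ and $j\gg i$. An inert prime $\ell\neq p$ splits completely in $H_{p^j}/K$, so $\loc_\ell\kappa(\psi)$ lies in $H^1(K_\ell,\V)\otimes\Omega$. Let $\partial_\ell$ denote restriction to $I_\ell$. If $\V$ is unramified at $\ell$, it takes values in $\V(-1)\otimes\Omega=\V^\vee\otimes\Omega$.

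\subsection{Reciprocity laws}

\begin{proposition}\label{prop:rec}
Let $\ell$ be inert, $\psi\in\cS_{D,1}(\V)$ and $\psi'=\lr_\ell\psi$, formed with the functional $u$. Up to units of $\Omega$:
\begin{enumerate}
\item if $D$ is indefinite, then $u\big(\loc_\ell\kappa(\psi)(\Fr_\ell^2)\big)=\theta(\psi')$;
\item if $D$ is definite and $\ell$ is auxiliary, then $\partial_\ell\kappa(\psi')=u\otimes\theta(\psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the reduction of CM points at an inert prime (\cite[\S3]{CV}, \cite[\S\S8--9]{BD}). The points $P_j^\sigma$ of the curve are rational over $K_\ell$. In case (1) they reduce to supersingular points. In case (2) they reduce to smooth points, on components which all lie in the same copy of $X_{D,1}$. In both cases the resulting elements of the finite set are the points $P_j^\sigma$ attached to a CM datum. Part (1) now follows from \eqref{eq:raise} and \eqref{eq:draise}.

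For (2), consider the regular model of $X_{D\ell,1}$ over $\Z_\ell^{\rm ur}$. The class $\psi'$ has a residue $h(y)\in\V(-1)$ along each component $y$ of the special fibre. If a section $P$ meets $y$, then $\partial_\ell(P^*\psi')=h(y)$. At a node with equation $st=\ell$, the class $\psi'$ is \'etale locally a combination $a(s)+b(t)$ of Kummer classes, by Abhyankar's lemma. Its residues along the two branches are $a$ and $b$. On the geometric generic fibre it becomes $(a-b)(s)$. Thus, up to sign, the coboundary of the function $h$ on $\mathbf G$ is
\[
\res(\psi')=\st_\ell\psi\otimes u.
\]
This is also the coboundary of $(\psi,\eta_\ell\psi)\otimes u$. The kernel of the coboundary is Eisenstein, so $h=\pm(\psi,\eta_\ell\psi)\otimes u$. Evaluating at the points $P_j^\sigma$ gives (2).
\end{proof}

\subsection{Local conditions}

\begin{proposition}\label{prop:loc}
There is an integer $e$, depending only on $(\V,\V^+)$, $K$ and $M$, such that the following hold for all indefinite $D$ and all $\psi\in\cS_{D,1}(\V)$.
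\begin{enumerate}
\item The class $\kappa(\psi)$ is unramified outside $pMD$.
\item The class $\xi^e\kappa(\psi)$ vanishes at $v\mid M$, and vanishes in $H^1(K_v,\V^-\otimes\Omega)$ for $v\mid p$.
\item If $\ell\mid D$ and $d_\ell\psi\in\cS_{D/\ell,\ell}(\V)\otimes u_\ell$, then $u_{\ell*}\loc_\ell\kappa(\psi)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ be the Jacobian of $X_{D,1}$, and view $\psi$ as a map $T_pJ\to\V$. Choose $v$ such that $T_v-v-1$ acts on $\psi$ by a unit and makes every divisor of degree zero on each geometric component. Applying it, we see that the component of $\kappa(\psi)$ over $K_i$ is a scalar multiple of the image of the Kummer class of a point of $J(K_i)$. This gives (1), by good reduction.

For (2), the modules $H^1(K_v,\V\otimes\Omega)$ with $v\mid M$ are finite, since $v$ is finitely decomposed. For $v\mid p$, the torsion submodule of $H^1(K_v,\V^-\otimes\Omega)$ is finite. So it suffices to show that the image of $\kappa(\psi)$ there is torsion.

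The map $\psi$ factors through the localization $\mathbf T$ of $T_pJ\otimes\cO$ at the maximal ideal given by condition (a). Here $\mathbf T[1/p]$ is, after extending scalars, a sum of representations $V_g$ with $g$ of weight two and ordinary up to twist, and $V_g^\pm$ reduces to $\V^\pm$. Let $\mathbf T^+$ be the intersection of $\mathbf T$ with the sum of the $V_g^+$. Since $\V^+\not\simeq\V^-$, the map $\mathbf T\to\V^-$ factors through $\mathbf T^-=\mathbf T/\mathbf T^+$, which is potentially unramified.

For any finite extension $F/\Q_p$, Kummer classes map into the Bloch--Kato group $H^1_f(F,\mathbf T^-)$. Its rank is that of $H^0(F,\mathbf T^-)$, and its torsion is a quotient of $H^0(F,\mathbf T^-\otimes\Q_p/\Z_p)$. So it is generated by at most $2\,{\rm rank}\,\mathbf T^-$ elements. As $v$ is finitely decomposed, the $\Omega$-module generated by the image of $\kappa(\psi)$ is an inverse limit of groups of bounded order. Hence it is finite.

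In (3), by \eqref{eq:CD} and \eqref{eq:resu}, the class $u_{\ell*}\psi$ comes from $H^1(\mathbf G,\F)$ over $\overline K_\ell$. The same is then true over $K_\ell$, since restriction to $\overline K_\ell$ is injective. A class from $H^1(\mathbf G,\F)$ is a torsor on the model over $\Z_{\ell^2}$ which is trivial on each component of the special fibre. Its pullback to every $K_\ell$-point is therefore trivial.
\end{proof}

\section{Anticyclotomic $p$-adic $L$-functions}\label{sec:L}

\subsection{Analytic Iwasawa invariants}\label{sec:an}

Let $f\in\cH^D(\bar\rho)$ with $D$ definite. Take the vector in its Jacquet--Langlands transfer which is new away from $p$ and ordinary at $p$, and pair it with a highest weight vector. This gives a continuous function
\[
\phi_f:G_D(\Q)\backslash G_D(\A_{\rm f})\longrightarrow\cO,
\]
which we scale so that $\bar\phi_f\neq0$. Modulo $\varpi^n$, it is a function on $X_{D,1}$ satisfying conditions (a) and (c) of Definition~\ref{def:S}. We put
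\[
L_p(f/K)=\theta(\phi_f)\,\theta(\phi_f)^\iota\in\Lambda.
\]
This is the normalization by the Gross period used in \cite{CKL}. The next proof is Vatsal's argument; compare \cite{Va} and \cite[\S5]{CH}.

\begin{proposition}\label{prop:mu}
Let $D$ be definite, and let $\phi:X_{D,1}\to\F$ be a nonzero function satisfying {\rm(a)} for $T=\V$. Then $\theta(\phi)\neq0$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the torsion subgroup of $\cG_\infty=\varprojlim\cG_j$, so that $\Gamma=\cG_\infty/\Delta$. The group $\mathcal I$ of prime-to-$p$ fractional ideals of $K$ modulo rational ideals embeds in $\cG_\infty$. Its torsion subgroup $\Delta_1=\Delta\cap\mathcal I$ has as an $\F_2$-basis the ramified primes not above $p$. Let $\pi_v$ be uniformizers at these primes, and put
\[
\phi_1=\prod_{v\mid D_K,\ v\neq p}(1+\Psi_v(\pi_v))\,\phi.
\]
Each $\Psi_v(\pi_v)$ conjugates ${\rm PGL}_2(\Z_v)$ to an adjacent maximal compact subgroup. So $\phi_1\neq0$, by the argument for definite $D$ in Lemma~\ref{lem:ihara}.

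Let $\mathcal D$ be a set of representatives for $\Delta/\Delta_1$. If $\theta(\phi)=0$, then $\sum_{\delta\in\mathcal D}\phi_1(P_j^{\delta\sigma})=0$ for all $\sigma$ and all large $j$. The elements of $\mathcal D$ are distinct modulo $\mathcal I$. In this situation \cite[Cor.~2.10]{CV} states that, at any fixed level and for large $j$, the set of tuples $(P_j^{\delta\sigma})_{\delta\in\mathcal D}$ is a union of fibres of the componentwise reduced norm. Varying one coordinate, we find that $\phi_1$ is constant on the fibre of the reduced norm through each $P_j^\sigma$.

Every fibre occurs. Indeed, at a ramified prime $v\neq p$ the level of $\phi_1$ has determinant $\Z_v^\times$, and $\Z_v^\times$ together with the norms from $\widehat K^\times$ generates $\widehat\Q^\times/\Q_{>0}$. So $\phi_1$ factors through the reduced norm and must vanish, a contradiction.
\end{proof}

For $v\mid M$ let $\tau_v=\diag(v^{-1},1)\in G_D(\Q_v)$, and put
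\[
\phi_f^M=\prod_{v\mid M}P_v(f,v^{-1}\tau_v)\,\phi_f.
\]
We have $U_v\tau_v=v$, and $U_v=T_v-\tau_v$ on spherical vectors. These identities show that $U_v\phi_f^M=0$, so $\phi_f^M\bmod\varpi^n$ lies in $\cS_{D,1}(T_f/\varpi^n)$. Since $\tau_v\in\Psi_v(K_v^\times)$,
\[
\theta(\phi_f^M)=\prod_{v\mid M}P_v(f,v^{-1}\gamma_v^{\pm1})\cdot\theta(\phi_f).
\]
The Euler factors are nonzero modulo $\varpi$, because $\gamma_v\neq1$. So Proposition~\ref{prop:mu} gives $\bar\phi_f^M\neq0$ and
\begin{equation}\label{eq:an}
\mu^{\rm an}(f)=0,\qquad\lambda^{\rm an}(f)+\sum_{v\mid M}e_v(f)=2\ord\theta(\bar\phi_f^M).
\end{equation}

\subsection{Comparison}

\begin{definition}
A \emph{marked flag} is a pair $(\cF,\psi)$, where $\cF$ is a flag of some level $D$ and $0\neq\psi\in\cS_{D,1}(\V)$ is given up to scalars. If $D$ is indefinite, we require that $d_\ell\psi\in\cS_{D/\ell,\ell}(\V)\otimes u_\ell$ for every $\ell\mid D$. Two marked flags are \emph{linked} if one is obtained from the other by adding a line $\ker u_\ell$ at a new prime $\ell$ and applying $\lr_\ell$.
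\end{definition}

\begin{theorem}\label{thm:chain}
Let $f_1,f_2\in\cH^{\rm def}(\bar\rho)$. The marked flags $(\cF(f_1),\bar\phi^M_{f_1})$ and $(\cF(f_2),\bar\phi^M_{f_2})$ are joined by a finite chain of links. If $\cF(f_1)=\cF(f_2)$, then $\bar\phi^M_{f_1}$ and $\bar\phi^M_{f_2}$ are proportional.
\end{theorem}

\begin{proof}
Take $n$ as in Lemma~\ref{lem:lift} for both forms. Choose primes $q_1,q_2,\dots$ which are auxiliary for both, and give them the sign $+1$. Let $f$ be either form and $T=T_f/\varpi^n$. Write $N_f^-=\ell_1\cdots\ell_b$, numbered so that $N_0=\ell_1\cdots\ell_t$, with the same order of $\ell_1,\dots,\ell_t$ for both forms. Put $Q=q_1\cdots q_{b-1}$.

\emph{Step 1: raising the level.} Apply $\lr_{q_1},\dots,\lr_{q_{b-1}}$ in turn to $\phi_f^M\bmod\varpi^n$. Modulo $\varpi$ these maps are injective, by Lemma~\ref{lem:ihara}(2). By Lemma~\ref{lem:lift}, the reductions form a chain of linked marked flags. The chain ends at a nonzero $\phi_{2b-1}\in\cS_{N_f^-Q,1}(\V)$ which lifts to $T$.

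\emph{Step 2: descending in a different order.} Put
\[
(v_1,\dots,v_{2b-1})=(\ell_1,q_1,\ell_2,q_2,\dots,q_{b-1},\ell_b),\qquad D_i=v_1\cdots v_i,\qquad m_i=N_f^-Q/D_i.
\]
The point of this order is that $v_i$ is auxiliary whenever $D_{i-1}$ is definite. So $d_{v_i}$ is injective on $\cS_{D_i,m_i}(\V)$ for every $i$. By Lemma~\ref{lem:lift} and descending induction, there are nonzero $\phi_i\in\cS_{D_i,m_i}(\V)$, all of which lift to $T$, with
\[
d_{v_i}\phi_i=\phi_{i-1}\otimes u_{v_i}\qquad(1\leqslant i\leqslant2b-1).
\]

\emph{Step 3: the $\phi_i$ are old.} Let $m_i^0=\gcd(m_i,N_0)$, and let $\st^{(i)}$ be the composite of the maps $\st_v$ for $v\mid m_i/m_i^0$. Fix a generator $\psi_0$ of $\cS_{1,N_0}(\V)$. Define $\psi_i\in\cS_{D_i,m_i^0}(\V)$ by
\[
d_{v_i}\psi_i=\psi_{i-1}\otimes u_{v_i}\quad\text{if }v_i\mid N_0,\qquad\psi_i=\lr_{v_i}\psi_{i-1}\quad\text{otherwise}.
\]
This is possible by Proposition~\ref{prop:d}. By Lemma~\ref{lem:ihara}, we may rescale the $\phi_i$ so that $\st^{(0)}\psi_0=\phi_0$. In both cases of the definition,
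\[
d_{v_i}\st^{(i)}\psi_i=\st^{(i-1)}\psi_{i-1}\otimes u_{v_i}.
\]
Since $d_{v_i}$ is injective, induction gives $\st^{(i)}\psi_i=\phi_i$ for all $i$. In particular $\psi_i\neq0$, and $\psi_{2b-1}=\phi_{2b-1}$.

Let $i_0=\max(2t-1,0)$. For $i\geqslant i_0$ we have $m_i^0=1$. If $D_i$ is indefinite and $\ell\mid D_i$, then $\st^{(i)}d_\ell\psi_i=d_\ell\phi_i$ is a tensor with $u_\ell$, by Lemma~\ref{lem:lift}. So is $d_\ell\psi_i$, because $D_i/\ell$ is definite and $\st^{(i)}$ is injective there. Hence $\psi_{i_0},\dots,\psi_{2b-1}$ form a chain of linked marked flags.

We have joined $(\cF(f),\bar\phi_f^M)$ to the marked flag given by $\psi_{i_0}$, which is the same for $f_1$ and $f_2$. If $\cF(f_1)=\cF(f_2)$, we may use the same $v_i$ and $\psi_i$ throughout. The last assertion then follows from the injectivity of the maps in Step 1.
\end{proof}

\section{Anticyclotomic Selmer groups}\label{sec:Selmer}

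Sums of local groups over the places of $K_\infty$ will mean direct limits of the sums over the layers $K_i$.

\subsection{Residual Selmer groups}

For a line $L=\ker u_\ell$ of a flag, put
\[
\cL(L)={\rm im}\{H^1(K_\ell,L)\to H^1(K_\ell,\V)\}=\ker u_{\ell*}.
\]

\begin{lemma}\label{lem:lag}
The subspace $\cL(L)$ is its own annihilator under the symmetric Tate pairing. If $\V$ is unramified at $\ell$, then $\cL(L)\cap H^1_{\rm ur}(K_\ell,\V)$ has codimension one in both spaces. If $L$ is a line of $\cF(f)$, then $\cL(L)$ is both the image of $H^1(K_\ell,T_f)$ and the kernel of $H^1(K_\ell,\V)\to H^1(K_\ell,A_f)$.
\end{lemma}

\begin{proof}
The first claim is local duality. On unramified classes $u_{\ell*}$ is the nonzero functional $x\mapsto u_\ell(x(\Fr_\ell^2))$, which gives the second. For the third, $H^1(K_\ell,V_f)=0$, so the image and the kernel in question coincide. By duality, this subspace is its own annihilator. The finite group $H^1(K_\ell,T_f)$ maps to zero in the torsion-free group $H^1(K_\ell,T_f/T_f^{I_\ell})={\rm Hom}(G_{K_\ell},\cO)$. So the subspace is contained in $\cL(L)$, and it has the same dimension.
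\end{proof}

\begin{definition}\label{def:sel}
Let $\cF=(L_\ell)$ be a flag of level $D$. Let $\Sel(\cF)$ be the group of classes in $H^1(K_\infty,\V)$ which are unramified outside $pMD$, lie in $\cL(L_\ell)$ at all places above each $\ell\mid D$, and vanish in $H^1(K_{\infty,w},\V^-)$ for $w\mid p$. Put $s(\cF)=\dim_\F\Sel(\cF)\leqslant\infty$.
\end{definition}

\begin{theorem}\label{thm:finite}
For every $f\in\cH^{\rm def}(\bar\rho)$, the group $\Sel(\cF(f))$ is finite.
\end{theorem}

\begin{proof}
Take $T=T_f/\varpi^n$ as in Lemma~\ref{lem:lift}. Let $q$ be auxiliary for $T$, with either sign, and put $\kappa=\kappa(\lr_q\bar\phi_f^M)$. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:loc}, the class $\xi^e\kappa$ is orthogonal to $\Sel(\cF(f))$ at every place not above $q$. By global reciprocity, it is also orthogonal to it above $q$.

Put $e'=e+\ord\theta(\bar\phi_f^M)$, which is finite and independent of $q$. Proposition~\ref{prop:rec}(2) now shows that $u_q(x(\Fr_w))=0$ for all $x\in\xi^{e'}\Sel(\cF(f))$ and all $w\mid q$. The functionals $u_q$ for the two signs span $\V^\vee$. So such an $x$ is locally trivial above every auxiliary prime.

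The class $x$ comes from some $K_i$. Let $F=K_i(T)$, and let $h:G_F\to\V$ be the restriction of $x$, which is a $G_{K_i}$-equivariant homomorphism. Let $c$ be a complex conjugation and $g\in G_F$. By Chebotarev, $cg$ is a limit of Frobenius elements of auxiliary primes. Hence $h((cg)^2)=0$, that is, $h(cgc)=-h(g)$.

Apply this to $c$ and to $c'=\sigma c\sigma^{-1}$ with $\sigma\in G_{K_i}$. We find that $cc'\in G_{K_i}$ fixes the image of $h$. If $h\neq0$, this image spans $\V$. Then the non-scalar element $\bar\rho(c)$ commutes with $\bar\rho(G_{K_i})$, contrary to Lemma~\ref{lem:irr}. So $h=0$.

Thus $\xi^{e'}\Sel(\cF(f))$ lies in the finite group $H^1(K_\infty(T)/K_\infty,\V)$. Since $\Sel(\cF(f))$ is cofinitely generated over $\Omega$, it is finite.
\end{proof}

\subsection{Algebraic Iwasawa invariants}

The next result adapts the method of Greenberg--Vatsal \cite{GV}. Put $h_0=\sum_{w\mid p}\dim H^0(K_{\infty,w},\V^-)$, which does not depend on $f$.

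\begin{proposition}\label{prop:alg}
For $f\in\cH^{\rm def}(\bar\rho)$, the group $\Sel(K_\infty,f)$ is $\Lambda$-cotorsion, and
\[
\mu^{\rm alg}(f)=0,\qquad\lambda^{\rm alg}(f)+\sum_{v\mid M}e_v(f)=s(\cF(f))+h_0.
\]
\end{proposition}

\begin{proof}
Let $D=N_f^-$, let $K_S$ be the maximal extension of $K$ unramified outside $pMD$, and put $G=\Gal(K_S/K_\infty)$. Let $\mathfrak C\subset H^1(K_S/K,\V\otimes\Omega)$ be the compact Selmer group dual to $\Sel(\cF(f))$. Its classes vanish at $M$, come from $\V^+$ at $p$, and lie in $\cL(L_\ell)\otimes\Omega$ at $\ell\mid D$. The image of $\mathfrak C$ in each $H^1(K_i,\V)$ injects into the finite group $\Sel(\cF(f))$, so $\mathfrak C$ is finite. But $H^1(K_S/K,\V\otimes\Omega)$ is torsion-free, as $H^0(K,\V)=0$. Hence $\mathfrak C=0$.

Put
\begin{align*}
\overline{\mathcal P}&=\bigoplus_{w\mid p}H^1(K_{\infty,w},\V^-)\oplus\bigoplus_{w\mid\ell\mid D}H^1(K_{\infty,w},\V)/\cL(L_\ell),\\
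\mathcal P&=\bigoplus_{w\mid p}H^1(K_{\infty,w},A_f^-)\oplus\bigoplus_{w\mid D}H^1(K_{\infty,w},A_f).
\end{align*}
The fields $K_{\infty,w}$ with $w\mid pM$ have $p$-cohomological dimension at most one. So the Poitou--Tate sequence and the vanishing of $\mathfrak C$ show that $H^1(G,\V)\to\overline{\mathcal P}$ is surjective, and that $H^2(G,\V)$ injects into $\bigoplus_{w\mid D}H^2(K_{\infty,w},\V)$. By Lemma~\ref{lem:lag}, the map $\overline{\mathcal P}\to\mathcal P[\varpi]$ is surjective with kernel $\bigoplus_{w\mid p}H^0(K_{\infty,w},A_f^-)/\varpi$, which has dimension $h_0-e_p(f)$.

Let $\Sel^M$ be the kernel of $H^1(G,A_f)\to\mathcal P$. As $H^1(G,\V)=H^1(G,A_f)[\varpi]$, we get
\[
\dim\Sel^M[\varpi]=s(\cF(f))+h_0-e_p(f).
\]
Moreover $\Sel^M$ is divisible. Indeed, the image of $x\in\Sel^M$ in $H^2(G,\V)$ vanishes at $D$, hence vanishes, so $x=\varpi y$. The image of $y$ in $\mathcal P$ lies in $\mathcal P[\varpi]$, so it can be cancelled by an element of $H^1(G,\V)$. Thus the displayed number is the $\cO$-corank of $\Sel^M$.

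The group $\Sel(K_\infty,f)$ is the kernel of $\Sel^M\to\bigoplus_{w\mid M}H^1(K_{\infty,w},A_f)$. The target has corank $\sum_{v\mid M}e_v(f)$ by \cite[Prop.~2.4]{GV}, so it remains to show that this map is surjective. By Poitou--Tate, it is enough to show that a class $x\in H^1(K_S/K,T_f\otimes\Lambda)$ which vanishes in $H^1(K_v,T_f^-\otimes\Lambda)$ for all $v\mid p$ is zero.

These local groups have no $\varpi$-torsion, because $H^0(K_v,\V^-\otimes\Omega)=0$. So if $x\neq0$, we may divide by a power of $\varpi$ and assume that $\bar x\neq0$. By Lemma~\ref{lem:lag}, some $\xi^a\bar x$ is then a nonzero element of $\mathfrak C$, which is a contradiction.
\end{proof}

\subsection{Changing the flag}\label{sec:flagchange}

Fix a square-free product $D'$ of inert primes other than $p$, and consider flags whose level divides $D'$. Put $W=\bigoplus_{\ell\mid D'}H^1(K_\ell,\V)\otimes\Omega$. This is a free $\Omega$-module of even rank $2d$, with the perfect pairing $\langle x\otimes a,y\otimes b\rangle=\langle x,y\rangle ab^\iota$. A flag $\cF$ of level $D$ defines an isotropic summand of rank $d$,
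\[
\cL_\cF=\Big(\bigoplus_{\ell\mid D}\cL(L_\ell)\oplus\bigoplus_{\ell\mid D'/D}H^1_{\rm ur}(K_\ell,\V)\Big)\otimes\Omega.
\]

Consider the classes in $H^1(K,\V\otimes\Omega)$ which are unramified outside $pMD'$, vanish at $M$ and come from $\V^+$ at $p$. Let $Z_0\subset W$ be their image, and let $Z$ be the saturation of $Z_0$. By global reciprocity, $Z$ is isotropic. It does not depend on $M$, because the local groups at $M$ are finite.

Fix a complex conjugation $c$. The involutions of the dihedral group $\Gal(K_\infty/\Q)$ are conjugate, so each $\ell\mid D'$ has a place in $K_\infty$ fixed by $c$. We use these places to identify semi-local cohomology with $W$. Then $c$ acts on $W$ as $\bigoplus c_\ell\otimes\iota$, where $c_\ell$ is the isometry induced by the generator of $\Gal(K_\ell/\Q_\ell)$. It preserves $Z$ and every $\cL_\cF$.

Call two flags \emph{adjacent} if one is obtained from the other by adding a line at one prime. If $\cF_1$ is adjacent to $\cF$, Lemma~\ref{lem:lag} gives a surjection $\nu_{\cF_1}:\cL_\cF\to\Omega$, defined over $\F$, with kernel $\cL_\cF\cap\cL_{\cF_1}$.

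\begin{proposition}\label{prop:dual}
Suppose that $\cF$ is adjacent to a flag with finite Selmer group. Then $Z\cap\cL_\cF$ is free of rank one. If $z$ is a nonzero element of it, there is an integer $C$ such that
\[
s(\cF_1)=C+2\ord\nu_{\cF_1}(z)
\]
for every $\cF_1$ adjacent to $\cF$, both sides being possibly infinite.
\end{proposition}

\begin{proof}
Let $\Sel_0\subset\Sel(\cF_1)$ be the subgroup of classes that vanish at $D'$. It does not depend on the flag, so it is finite. By Poitou--Tate, $\Sel(\cF_1)/\Sel_0$ is dual to $W/(Z_0+\cL_{\cF_1})$. Since this is finite for one flag and $Z$ is isotropic, $Z$ has rank $d$. Hence $s(\cF_1)$ is finite exactly when $Z\cap\cL_{\cF_1}=0$, and
\begin{equation}\label{eq:s}
s(\cF_1)=\dim\Sel_0+\dim Z/Z_0+\dim W/(Z+\cL_{\cF_1}).
\end{equation}

Write $\cL=\cL_\cF$, $\cL_1=\cL_{\cF_1}$ and $\nu=\nu_{\cF_1}$. The module $(\cL+\cL_1)/(\cL\cap\cL_1)$ has a basis $x\in\cL$, $x_1\in\cL_1$, defined over $\F$, with $\langle x,x_1\rangle=1$. We may take $\nu=\langle\,\cdot\,,x_1\rangle$. Since the $c_\ell$ are isometries, $c$ acts on $x$ and $x_1$ by the same sign.

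First choose $\cF_1$ with $s(\cF_1)$ finite. Then $Z\cap(\cL+\cL_1)$ has rank one. A generator $z$ has image $ax+bx_1$ with $a\neq0$, and $0=\langle z,cz\rangle=\pm2ab$. So $b=0$ and $Z\cap\cL=\Omega z$. It suffices to prove the formula for this $z$, which is primitive in $W$.

The module $Y=W/(Z+\cL)$ has rank one, and $\langle\,\cdot\,,z\rangle$ maps it onto $\Omega$ with kernel $Y_{\rm tors}$. Now let $\cF_1$ be arbitrary. If $\nu(z)=0$, then $z\in\cL_1$ and both sides are infinite. Otherwise
\[
\dim W/(Z+\cL+\cL_1)=\dim Y/\Omega x_1=\dim Y_{\rm tors}+\ord\nu(z).
\]
This is finite, so $Z\cap(\cL+\cL_1)$ has rank one and equals $\Omega z$. Therefore
\[
(Z+\cL+\cL_1)/(Z+\cL_1)\simeq(\cL+\cL_1)/(\Omega z+\cL_1)\simeq\Omega/\nu(z).
\]
Adding the two dimensions and using \eqref{eq:s} gives the result.
\end{proof}

\section{Applications to the main conjecture}\label{sec:app}

\subsection{Variation of the Iwasawa invariants}

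\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (1) is contained in \eqref{eq:an}, Theorem~\ref{thm:finite} and Proposition~\ref{prop:alg}. The latter also gives part (2) for $*={\rm alg}$, on taking $M$ with the same prime factors as $N_{f_1}^+N_{f_2}^+$. A larger $M$ would give the same formula, since $e_v(f_1)=e_v(f_2)$ for $v\nmid N_{f_1}N_{f_2}$.

For a marked flag of definite level put
\[
\delta(\cF,\psi)=2\ord\theta(\psi)-s(\cF).
\]
The first term is finite by Proposition~\ref{prop:mu}. By \eqref{eq:an}, it remains to show that $\delta$ takes the same value at the two ends of the chain of Theorem~\ref{thm:chain}.

The levels along the chain are alternately definite and indefinite. Let $(\cF,\psi)$ be an indefinite member, with neighbours $(\cF_1,\psi_1)$ and $(\cF_2,\psi_2)$. By induction we may assume that $s(\cF_1)$ is finite. Take $D'$ divisible by the three levels. By Proposition~\ref{prop:loc}, the image $z$ of $\kappa(\psi)$ in $W$ lies in $Z\cap\cL_\cF$.

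If $\cF_i$ has one more prime $\ell$ than $\cF$, then $\nu_{\cF_i}$ is the functional $x\mapsto u_\ell(x(\Fr_\ell^2))$. If it has one prime fewer, then $\nu_{\cF_i}$ is given by $\partial_\ell$. In both cases Proposition~\ref{prop:rec} gives
\[
\ord\nu_{\cF_i}(z)=\ord\theta(\psi_i)<\infty\qquad(i=1,2).
\]
By Proposition~\ref{prop:dual}, $s(\cF_2)$ is finite and $\delta(\cF_1,\psi_1)=-C=\delta(\cF_2,\psi_2)$.
\end{proof}

\subsection{Transfer of the main conjecture}

\begin{proof}[Proof of Corollary~\ref{corA}]
Part (1) follows from Theorem~\ref{thmA}, because a level without degenerate primes carries at most one flag. The right-hand side in Theorem~\ref{thmA}(2) does not depend on $*$, so $\lambda^{\rm an}-\lambda^{\rm alg}$ is constant. If Conjecture~\ref{conj} holds for one form, this constant is zero. For any other form with $e_p=0$, the two sides of the conjecture then have the same $\lambda$-invariant and have $\mu=0$. By Weierstrass preparation, a divisibility between them in $\Lambda[1/p]$ is an equality in $\Lambda$.
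\end{proof}

\section{Degenerate primes}\label{sec:deg}

\subsection{The exceptional line}

\begin{proposition}\label{prop:line}
Let $\cF_1$ be a flag defined over $\F$ with $s(\cF_1)$ finite, and let $\ell$ be a degenerate prime dividing its level. Write $\cF_L$ for the flag obtained by replacing its line at $\ell$ by $L$. There is a $G_{\Q_\ell}$-stable line $L_0$, defined over $\F$ and independent of $M$, such that $s(\cF_L)$ is constant for $L\neq L_0$ and strictly larger for $L=L_0$.
\end{proposition}

\begin{proof}
Let $\cF$ be obtained by omitting $\ell$, and let $z$ generate $Z\cap\cL_\cF$. Its component $z_\ell$ lies in $H^1_{\rm ur}(K_\ell,\V)\otimes\Omega=\V\otimes\Omega$. If $L=\ker u$, Proposition~\ref{prop:dual} gives $s(\cF_L)=C+2\ord u(z_\ell)$. In particular $z_\ell\neq0$. Let $L_0$ be the line spanned by the leading coefficient of $z_\ell$. Then $\ord u(z_\ell)$ behaves as stated. Finally, $cz$ is a unit multiple of $z$, and $c_\ell$ acts on $\V$ as $\Fr_\ell$. Comparing leading coefficients shows that $L_0$ is stable.
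\end{proof}

\subsection{Deformations}

From now on we assume the hypotheses of Theorem~\ref{thmB}. Let $\ad$ be the trace zero adjoint representation, and put $h_v=\dim H^0(\Q_v,\ad)$. All lifts have determinant $\cyc$. We use the following formally smooth local conditions, with tangent spaces $N_v\subset H^1(\Q_v,\ad)$.

\begin{enumerate}
\item[(i)] At $p$: there is a stable line lifting $\V^+$. By hypothesis and Lemma~\ref{lem:irr}, the character ${\rm Hom}(\V^-,\V^+)$ is neither cyclotomic nor trivial. So this condition is smooth, with $\dim N_p=h_p+2$. If inertia is also required to act on the quotient by the Teichm\"uller lift, we obtain a smooth condition (i$'$) with $\dim N_p=h_p+1$.
\item[(ii)] At a split prime $v\neq p$ where $\bar\rho$ ramifies: the lift is minimally ramified. Here $\dim N_v=h_v$; see \cite[\S2.4.4]{CHT}.
\item[(iii)] At a prime $v\ne p$ with a line $L\subset\V$ such that $\V/L=\F_p(\eta_v)$: there is a stable line lifting $L$ with quotient character $\eta_v$.
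\end{enumerate}

In (iii), a lift with such a line is given by the line and by a cocycle with values in the Tate twist. The values of the cocycle on a Frobenius element and on a generator of tame inertia are arbitrary. So these pairs form a smooth functor of relative dimension three. If $\bar\rho(g)\neq\eta_v(g)$ for some $g\in G_{\Q_v}$, the line is the image of $g-\eta_v(g)$; it is then unique, and $\dim N_v=h_v$. If $v$ is scalar, then
\[
N_v=H^1(\Q_v,\F_p)\otimes n_L,\qquad n_{(x:y)}=\smallmat{-xy}{x^2}{-y^2}{xy},\qquad\dim N_v=2=h_v-1.
\]

Let $S$ be a finite set of primes containing $p$ and the primes where $\bar\rho$ ramifies, and no other divisor of $D_K$. Let $\mathcal R_S$ be the universal ring for deformations which are unramified outside $S$ and satisfy (i). After a twist, $\mathcal R_S$ is an ordinary deformation ring. By \cite{Wi,TW,Di} it is a local component of Hida's Hecke algebra with trivial tame character; see \cite[\S1.1]{EPW}. Thus $\mathcal R_S$ is finite over $\Z_p[[1+p\Z_p]]$, acting through the character on the quotient at $p$, and its irreducible components are the branches. A point where this character is $x\mapsto x^{k/2-1}$ on $1+p\Z_p$, with $k\geqslant2$ even, comes from some $f\in\cH(\bar\rho)$. If the point satisfies (iii) at $v$, local-global compatibility shows that $v$ exactly divides $N_f$ and that the monodromy line reduces to $L$.

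Given spaces $N_v$ for $v\in S$, let $H_N\subset H^1(\Q,\ad)$ and $H_N^\perp\subset H^1(\Q,\ad(1))$ be the Selmer group and the dual Selmer group. Wiles' formula reads
\begin{equation}\label{eq:wiles}
\dim H_N-\dim H_N^\perp=\sum_{v\in S}(\dim N_v-h_v)-1.
\end{equation}
If $H_N^\perp=0$, then $H^2(G_{\Q,S},\ad)$ injects into the local groups and $H^1(G_{\Q,S},\ad)$ surjects onto $\bigoplus_vH^1(\Q_v,\ad)/N_v$. So along a small extension of coefficient rings, any collection of local lifts can be matched by a global lift, up to twisting by the $N_v$. This is Ramakrishna's method \cite{Ra}.

Since $p\geqslant7$, the $\GL_2(\F_p)$-modules $\ad$ and $\ad(1)$ are absolutely irreducible, non-isomorphic, and have trivial $H^1$. By Lemma~\ref{lem:irr}, linearly independent classes in $H^1(\Q,\ad)$ and in $H^1(\Q,\ad(1))$ therefore give a surjection from $G_{K(\V)}$ onto the corresponding sum of copies of $\ad$ and $\ad(1)$. By Chebotarev, we can prescribe $\bar\rho(\Fr_v)$ and the values of all these cocycles on $\Fr_v$, with $v$ \emph{split in $K$}.

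\begin{lemma}\label{lem:kill}
Suppose that $\dim H_N=\dim H_N^\perp$, and let $h\in H^1(\Q,\ad)$ be either zero or outside $H_N$. We can make both groups vanish by imposing {\rm(iii)} at finitely many new primes $v$ which split in $K$ and satisfy $\bar\rho(\Fr_v)=\diag(2,1)$ and $\loc_vh=0$.
\end{lemma}

\begin{proof}
At such a prime $H^1(\Q_v,\ad)$ is the direct sum of the lines $H^1_{\rm ur}$ and $N_v$. If the two groups are nonzero, choose $v$ so that each has a class with nonzero localization. By duality, neither group grows when the condition at $v$ is relaxed. So imposing $N_v$ replaces each group by the proper subgroup of classes vanishing at $v$. We conclude by induction.
\end{proof}

\subsection{Newforms with a given flag}

Lifts with prescribed local behaviour are constructed in great generality in \cite{FKP}. We need the new ramified primes to split in $K$, so we give a direct argument. The treatment of scalar primes follows Hamblen--Ramakrishna \cite{HR}.

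\begin{proposition}\label{prop:exist}
Every flag $\cF$ of definite level $D$ which is defined over $\F_p$ equals $\cF(f)$ for some $f\in\cH^D(\bar\rho)$.
\end{proposition}

\begin{proof}
Let $\cO=\Z_p[\zeta_p]$ and $\varpi=\zeta_p-1$, so that $\cO/\varpi^2$ is the ring of dual numbers. Let $S$ consist of the divisors of $pD$ and the primes where $\bar\rho$ ramifies. Choose a finite set $Q$ of split primes with $\bar\rho(\Fr_v)=\diag(2,1/2)$ such that no nonzero class in $H^1(G_{\Q,S},\ad(1))$ vanishes at all of them. Then
\[
H^1(G_{\Q,S\cup Q},\ad)\longrightarrow\bigoplus_{v\in S}H^1(\Q_v,\ad)
\]
is surjective. Adding one more such prime to $Q$ enlarges the kernel, by \eqref{eq:wiles}. So there is a class $h$ with the following properties. It is ramified at some prime of $Q$. At each scalar $\ell\mid D$ it equals $t_\ell\otimes n_{L_\ell}$, with $t_\ell\in H^1(\Q_\ell,\F_p)$ ramified. At the other primes of $S$ it vanishes. Put $\rho_2=(1+\varpi h)\bar\rho$.

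We impose (i$'$) at $p$, (ii) at the split ramified primes, and (iii) at $D$. At $v\in Q$ we have $v\equiv1\pmod p$, and $\rho_2$ is a sum of two characters whose restrictions to inertia lift to characters with values in $\mu_p\subset\cO^\times$. There we allow the sums of two characters with these fixed restrictions to inertia. This is a smooth condition, with $N_v=H^1_{\rm ur}$ of dimension $h_v$.

At a scalar prime $\ell$ we may enlarge $N_\ell$. Let $\rho_j$ be a local lift of $\rho_2$ modulo $\varpi^j$, with $j\geqslant3$, and let $y\in\ad$. Conjugating $\rho_j$ by $1+\varpi^{j-2}y$ multiplies it by $1+\varpi^{j-1}t_\ell\otimes[y,n_{L_\ell}]$. So for such lifts, condition (iii) is preserved under twisting by $N_\ell+t_\ell\otimes[\ad,n_{L_\ell}]$. This space has dimension $3=h_\ell$, and we use it in place of $N_\ell$.

Now \eqref{eq:wiles} gives $\dim H_N=\dim H_N^\perp$, and $h\notin H_N$ because $h$ ramifies in $Q$. By Lemma~\ref{lem:kill} we may assume that $H_N^\perp=0$, while $\rho_2$ still satisfies all the local conditions. We can then lift $\rho_2$ modulo $\varpi^3,\varpi^4,\dots$ within these conditions. The limit comes from a form $f$ of weight two. All the primes that we added are split, so $N_f^-=D$ and $\cF(f)=\cF$.
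\end{proof}

\subsection{Variation on a branch}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(1) One implication is Corollary~\ref{corA}. For the other, let $\ell\mid D$ be degenerate. There is a flag of level $D$ defined over $\F_p$, and its Selmer group is finite by Proposition~\ref{prop:exist} and Theorem~\ref{thm:finite}. Let $L_0$ be the line of Proposition~\ref{prop:line}, and let $L_1\neq L_0$ be another $G_{\Q_\ell}$-stable line over $\F_p$. By Proposition~\ref{prop:exist}, both $\cF_{L_0}$ and $\cF_{L_1}$ are flags of newforms. Since $s(\cF_{L_0})>s(\cF_{L_1})$, Theorem~\ref{thmA} shows that \eqref{eq:local} fails for this pair.

(2) Let $\ell$ be the scalar prime, and keep the notation $\cF_L$ and $L_0$. Impose (i) at $p$, (ii) at the split ramified primes, and (iii) at $D$ with the flag $\cF_{L_0}$. In \eqref{eq:wiles} the prime $p$ contributes $2$ and the prime $\ell$ contributes $-1$. So by Lemma~\ref{lem:kill} we may enlarge $S$ by split primes and assume that $H_N=H_N^\perp=0$.

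Let $H$ be the Selmer group with no condition at $\ell$. It maps isomorphically onto $H^1(\Q_\ell,\ad)/N_\ell$, so it is a four-dimensional subspace of the six-dimensional space $H^1(\Q_\ell,\ad)$. If $L_0$ is replaced by $L$, the Selmer group becomes the kernel of
\[
H^1(\Q_\ell,\F_p)\longrightarrow H^1(\Q_\ell,\ad)/H,\qquad t\longmapsto t\otimes n_L.
\]
The determinant of this map is a binary quartic form in $L$, which does not vanish at $L_0$. As $p+1\geqslant8$, there is a second line $L_1\in\mathbf P^1(\F_p)$ for which the Selmer group, and hence the dual Selmer group, vanishes.

Let $\mathcal X$ be the projective $\mathcal R_S$-scheme which classifies the deformations satisfying (ii), together with a stable line with quotient character $\eta_v$ at each prime of type (iii). Its closed fibre is $\mathbf P^1_{\F_p}$, parametrizing the line at $\ell$. For $i=0,1$, the completed local ring of $\mathcal X$ at $L_i$ is formally smooth over $\Z_p$, because the dual Selmer group vanishes. Its only tangent direction modulo $p$ moves the line at $\ell$, because the Selmer group vanishes. So this ring is $\Z_p[[Y]]$.

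In particular, exactly one irreducible component of $\mathcal X$ passes through each $L_i$. Some component contains the whole closed fibre, so it is the same component for $L_0$ and $L_1$. Its image in ${\rm Spec}\,\mathcal R_S$ lies in a branch, and this branch contains all the $\Z_p$-points of both rings $\Z_p[[Y]]$.

It remains to find a newform among the points of each ring. Let $\mathbf w(Y)\in\Z_p[[Y]]$ be the value at $1+p$ of the character on the quotient at $p$. Suppose that $\mathbf w$ is constant. Then the image of $\mathcal R_S$ in $\Z_p[[Y]]$ is finite over $\Z_p$, so it equals $\Z_p$, and the representation is constant. The line at $\ell$ is then constant too, since it is the saturation of the image of $\Fr_\ell-\eta_\ell$, which is nonzero in characteristic zero. This contradicts the description of the tangent space.

So $\mathbf w$ is not constant, and $\mathbf w(p\Z_p)$ contains a nonempty open subset of $1+p\Z_p$. It therefore contains $(1+p)^{k/2-1}$ for some even $k\geqslant2$. We obtain forms $f_0,f_1\in\cH^D(\bar\rho)$ on one branch, with $\cF(f_i)=\cF_{L_i}$. The invariants $e_v$ are constant on a branch, so Theorem~\ref{thmA} gives
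\[
\lambda^*(f_0)-\lambda^*(f_1)=s(\cF_{L_0})-s(\cF_{L_1})>0.\qedhere
\]
\end{proof}

\end{document}
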